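\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{maintheorem}[subsection]{Main Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[Euler structures and torsion for Poincar\'e complexes]{Poincar\'e complexes, Euler structures, and the Poincar\'e--Reidemeister scalar product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farber and Turaev computed the Poincar\'e--Reidemeister scalar square of the torsion of an Euler structure on a closed oriented PL-manifold of odd dimension. We prove that their formula holds, with no correction term, for every finite oriented Poincar\'e complex of odd dimension, simple or not, and for flat bundles over every commutative ring. The fundamental group is arbitrary. The reason is that the Whitehead torsion of the duality map, which may be non-trivial, has determinant one in every representation. As an application, the phase of the scalar product is a homotopy invariant, and the scalar product itself is homotopy invariant up to the square of a locally constant unit of a real cyclotomic field. Examples show that orientability and the integrality of the duality cannot be dropped.
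\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed oriented PL-manifold of odd dimension $m$, carrying a flat vector bundle $F$. By a theorem of Franz and Milnor \cite{M1}, Poincar\'e duality relates the Reidemeister torsions of $F$ and of the dual bundle $F^*$. Turaev \cite{T1}, \cite{T2} removed the indeterminacy of the torsion by means of a homology orientation $\eta$ and an Euler structure $\xi$. Farber and Turaev \cite{FT} then made the duality into an exact identity. They refined the metric of \cite{Fa} to a bilinear form on the line $\det H_*(X;F)$, the \emph{Poincar\'e--Reidemeister scalar product}. Their main theorem \cite[Theorems 6.2 and 6.4]{FT} states that
\begin{equation}\label{FT}
\langle \tau(X,\eta,\xi;F),\tau(X,\eta,\xi;F)\rangle_{PR}=(-1)^z\det\nolimits_F(c(\xi)).
\end{equation}
Here $c(\xi)\in H_1(X)$ is the characteristic class of $\xi$, $\det_F$ is the determinant of the monodromy, and $z$ is determined by $m$, the rank of $F$ and the semi-characteristic of $X$.

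The proof of \eqref{FT} rests on the dual cell decomposition. So does the duality theorem of Friedl, Kim and Kitayama \cite{FKK} for manifolds with boundary. In algebraic terms, what is used is that the duality map of a manifold is a \emph{simple} chain equivalence. For a finite Poincar\'e complex this is false. The Whitehead torsion of its duality map is studied in \cite[\S 10]{FLS}; Korzeniewski \cite{Ko} gave a sign-refined version and computed its sign term. The scalar product still makes sense for such a complex, but the classical argument gives \eqref{FT} only with an extra factor, the determinant of this Whitehead torsion in $F^*$. Determinants of Whitehead torsions are in general non-trivial: they are what distinguishes homotopy equivalent lens spaces.

The main result of this paper, Theorem \ref{main}, says that the extra factor always equals $1$. Thus \emph{formula \eqref{FT} holds for every finite oriented Poincar\'e complex of odd dimension and every flat bundle over any commutative ring}. We need even less than Poincar\'e duality on the universal cover. It suffices that $X$ satisfies duality with coefficients in all flat bundles, which is the condition for the left side of \eqref{FT} to be defined for all $F$. Since rings with nilpotents are allowed, \eqref{FT} becomes an identity on the representation scheme of $\pi_1(X)$ over $\Z$. The sign criterion of \cite[Theorem 4.4]{FT} extends to the same complexes.

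As an application we determine how far the scalar product is a homotopy invariant (Theorem \ref{homotopy}). Every homotopy equivalence induces a bijection of Euler structures preserving $c(\xi)$, and multiplies the scalar product by a square $\lambda(F)^2$. For complex $F$ the number $\lambda(F)$ is a unit of a real cyclotomic field, and does not change when $F$ is deformed. So the phase, which is the information that the scalar product adds to the metric, depends only on the homotopy type.

We also treat Poincar\'e pairs and non-orientable complexes (Theorem \ref{pairs}). In the non-orientable case the duality formula holds up to a locally constant unit of the same kind, and this unit can be non-trivial. Formula \eqref{FT} also fails for complexes which satisfy duality only away from one prime.

The method is to reduce modulo ideals of finite index, so that the monodromy group becomes finite. For finite groups we use Wall's theorem on the torsion of $K_1(\Z G)$ \cite{W} and a vanishing theorem for $SK_1$ due to Izychev and Venjakob \cite{IV}, which builds on Oliver's work \cite{O}. For a finite group and complex coefficients, our algebraic Theorem \ref{sym} is a well-known consequence of Wall's theorem. The arithmetic description of $\lambda(F)$, but not the main theorem, also uses R\"uping's proof \cite{Ru} of the Farrell--Jones conjecture for $GL_N(\Q)$. The use of Frobenius elements there follows the approach of Zalesskii and Bass to traces of idempotents, see \cite{Ba}.

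Sections 2 and 3 fix the conventions on determinant lines and torsions. Section 4 defines the scalar product and states the theorem on its sign. Section 5 defines $c(\xi)$ and states the main theorem. Section 6 contains the results on group rings, and Section 7 the proof of the main theorem. Homotopy invariance is the subject of Section 8. Section 9 deals with pairs, non-orientable complexes and examples.

\section{Determinant lines and chain equivalences}

This section recalls the sign conventions of \cite{FT} and shows how they interact with chain equivalences. Throughout, $\kk$ is a non-zero commutative ring and $m$ is a positive odd integer. Chain complexes in this section are bounded, finitely generated and free, of even total rank.

\subsection{Determinant lines}\label{lines}
For a complex $A$ over $\kk$ put $\det A=\bigotimes_q(\det A_q)^{(-1)^q}$ and $\alpha_q(A)=\sum_{j\le q}\rk A_j$. If $A$ is based, its ordered bases give a generator $[A]$ of $\det A$. The dual complex $A'$ has $A'_q=(A_{m-q})^*$, the dual bases, and the differential $(-1)^{m-q}d^*:A'_{q+1}\to A'_q$. Since $m$ is odd, $A''=A$. The fusion and duality isomorphisms are
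\[
\mu([A]\otimes[B])=(-1)^{M(A,B)}[A\oplus B],\qquad D_A[A]=(-1)^{s(A)}[A'],
\]
where, modulo 2,
\[
M(A,B)=\sum_q\alpha_{q-1}(A)\alpha_q(B),\qquad
s(A)=\sum_q\alpha_{q-1}(A)\alpha_q(A)+\sum_q\alpha_{2q}(A).
\]
They do not depend on the bases.

If $\kk$ is a field, there is also Turaev's isomorphism $\varphi_A:\det A\to\det H_*(A)$, see \cite[(2-2)]{FT}. We use three of its properties.
\begin{itemize}
\item[(a)] It is natural for isomorphisms of complexes.
\item[(b)] It commutes with $\mu$ and with $D$ \cite[Lemmas 2.4 and 2.6]{FT}.
\item[(c)] If $A$ is acyclic with bases $a_q$, and $b_q\subset A_q$ lifts a basis of $d(A_q)$, then $\varphi_A[A]=\prod_q[d(b_{q+1})b_q/a_q]^{(-1)^{q+1}}$.
\end{itemize}
In \cite{FT} the characteristic is zero and the degrees lie between $0$ and $m$. Neither restriction matters. The proofs of (b) are counts of signs, valid over any field, and no sign changes if all degrees are raised by $2j$ and $m$ is raised by $4j$.

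\subsection{Torsion of a chain equivalence}\label{torsion}
Let $\phi:A\to B$ be a chain equivalence of based complexes over a ring $\Lambda$, which is commutative or an integral group ring. Let $K$ be its cone, $K_q=B_q\oplus A_{q-1}$, and let $\gamma$ be a contraction of $K$. The class
\[
t(\phi)=[\,d+\gamma:K_{\rm odd}\to K_{\rm even}\,]\in K_1(\Lambda)
\]
is independent of $\gamma$ and natural in $\Lambda$. We write $K_1$ multiplicatively. Modulo $\pm1$, this is the usual torsion \cite{M2}, \cite{Co}: it is homotopy invariant, it is multiplicative under composition, and it equals $\prod_q[\phi_q]^{(-1)^q}$ for an isomorphism. If $\Lambda$ has an involution, dual complexes are defined as above, and for our odd $m$
\begin{equation}\label{dualtorsion}
t(\phi')=\pm\,\overline{t(\phi)}^{\,-1}.
\end{equation}
The bar denotes the conjugate transpose.

\begin{lemma}\label{sign}
There is a sign $\varepsilon(A,B)$, depending only on the ranks of the modules $A_q$ and $B_q$, such that for every chain equivalence $\phi:A\to B$ of based complexes over any field
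\[
\phi_*\varphi_A[A]=\varepsilon(A,B)\,\det t(\phi)\cdot\varphi_B[B].
\]
\end{lemma}

The point is that the sign does not depend on the Betti numbers.

\begin{proof}
In this proof $\pm$ stands for signs depending only on the ranks of the chain modules. In the acyclic complex $K$ these ranks determine the ranks of the differentials. Choose $b_q$ as in (c), and define $\gamma$ by $\gamma(db_q)=b_q$, $\gamma(b_q)=0$. With respect to the bases $d(b_{q+1})b_q$, the map $d+\gamma$ is a permutation depending only on the ranks. Hence
\[
\varphi_K[K]=\pm\det t(\phi)^{-1}.
\]
The same applies to the cone $K_0$ of $-\mathrm{id}_A$. For its obvious contraction, $d+\gamma$ is triangular with diagonal entries $-1$ after a fixed reordering of the bases. So $\varphi_{K_0}[K_0]=\pm1$.

The mapping cylinder $Z$ of $\phi$ contains $A$ and $B$ as based subcomplexes, with quotients $K$ and $K_0$. These quotients are contractible, so both extensions split. We obtain isomorphisms $A\oplus K\to Z\leftarrow B\oplus K_0$, which together induce $\phi_*$ in homology. They are unitriangular up to a fixed permutation of the bases, so they take $[A\oplus K]$ and $[B\oplus K_0]$ to $\pm[Z]$. Fusion with the zero graded space involves no sign. Hence (a) and (b) give
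\[
\varphi_K[K]\cdot\phi_*\varphi_A[A]=\pm\,\varphi_{K_0}[K_0]\cdot\varphi_B[B],
\]
and the lemma follows.
\end{proof}

Over any $\kk$ we now define $\det\phi:\det A\to\det B$ by
\begin{equation}\label{detphi}
\det\phi\,[A]=\varepsilon(A,B)\,\det t(\phi)\,[B].
\end{equation}
This is a version of the determinant of Knudsen and Mumford \cite{KM}. It is independent of the bases and commutes with change of rings. Over a field, $\varphi$ identifies it with $\phi_*$.

\section{Torsions of Euler structures}

In this section we recall Turaev's torsion, with coefficients in a ring. A much more general framework is given in \cite{NS}. Let $X$ be a finite connected CW-complex with $\chi(X)=0$. Put $\pi=\pi_1(X)$ and $H=H_1(X;\Z)$, written multiplicatively.

\subsection{Flat bundles}
A \emph{flat $\kk$-bundle} $F$ of rank $n$ is a local system of free $\kk$-modules of rank $n$. Let $\rho:\pi\to GL_n(\kk)$ be its monodromy. The dual bundle $F^*$ has monodromy $\rho^*(g)=\rho(g^{-1})^T$. Applying $\rho$ to the entries of a matrix and taking the determinant defines a homomorphism
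\[
\det\nolimits_F=\det\nolimits_\rho:K_1(\Z\pi)\to\kk^\times .
\]
For the involution $\bar g=g^{-1}$ we have $\det_{\rho^*}(u)=\det_\rho(\bar u)$.

Let $C$ be the cellular complex of the universal cover, a complex of right $\Z\pi$-modules, and let $C(F)=C\otimes_\rho\kk^n$. We write $\det H_*(X;F)$ for $\det C(F)$. Over a field, $\varphi$ identifies it with the determinant line of the homology.

\subsection{Euler structures}
Choose a lift of each cell of $X$ to the universal cover. Replacing the lifts $\tilde a$ by $\tilde ag_a$ changes this choice by the element $\prod_a g_a^{(-1)^{\dim a}}$ of $H$. An \emph{Euler structure} is a class of choices, two of them being equivalent if this element is trivial. The group $H$ acts freely and transitively on the set $\Eul(X)$ of Euler structures. This is equivalent to the definition by Euler chains, see \cite{T2}.

Orient and order the cells, and choose lifts representing $\xi\in\Eul(X)$. Then $C$ is based, and $C(F)$ is based cell by cell. Let $\eta$ be an orientation of the line $\det H_*(X;\R)$, and let $\sigma=\pm1$ be such that $\sigma[C(\R)]$ is positive. The torsion is
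\[
\tau(X,\eta,\xi;F)=\sigma^n[C(F)]\in\det H_*(X;F).
\]
As in \cite[\S 6]{FT}, it depends neither on the auxiliary choices nor on the basis of the fibre. It is multiplied by $\det_F(h)$ when $\xi$ is replaced by $h\xi$, and for even $n$ it does not depend on $\eta$. When the other data are fixed we write $\tau(F)$.

For bundles of ranks $n_1$, $n_2$ we have
\begin{equation}\label{mult}
\mu(\tau(F_1)\otimes\tau(F_2))=\tau(F_1\oplus F_2).
\end{equation}
Indeed, the two sides differ by $(-1)^{n_1n_2S}$, where $S=M(C,C)+\sum_q\binom{r_q}{2}$ and $r_q=\rk C_q$. The number $S$ is even by the count in the proof of \cite[Theorem 7.1]{FT}.

The torsion of $F\oplus F^*$ depends neither on $\xi$ nor on $\eta$. It is denoted by $\tau(X;F\oplus F^*)$.

\subsection{Normalized elements}
Here $\pi$ may be any group and $H$ its abelianization. Let $I\subset\Z H$ be the augmentation ideal. Since $I/I^2\cong H$, we have a homomorphism
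\[
\kappa:K_1(\Z\pi)\to K_1(\Z H)\xrightarrow{\det}(\Z H)^\times\to(\Z H/I^2)^\times=\pm H .
\]
It is natural in $\pi$, it sends $\pm g$ to the class of $\pm g$, and $\kappa(\bar u)=\kappa(u)^{-1}$. We call $u$ \emph{normalized} if $\kappa(u)=1$. Every element of the Whitehead group $\Wh(\pi)$ has exactly one normalized representative.

\section{The Poincar\'e--Reidemeister scalar product}

We now define the scalar product on the largest class of complexes for which the definition of \cite{FT} applies to all flat bundles.

\subsection{Poincar\'e complexes}
Let $X$ be a finite connected CW-complex with a class $[X]\in H_m(X;\Z)$. Cap product with a cycle representing $[X]$ is a chain map $\Phi:C'\to C$ over $\Z\pi$, well defined up to homotopy. The sign in the differential of $C'$ is the one required by the Leibniz rule for the cup product. The diagonal is homotopy commutative and $q(m-q)$ is even for all $q$, so
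\begin{equation}\label{selfdual}
\Phi'\simeq\Phi .
\end{equation}
Tensoring $\Phi$ with $\rho^*$ gives a chain map $\Phi_F:C(F)'\to C(F^*)$.

One calls $X$ an \emph{oriented Poincar\'e complex} of dimension $m$ if $\Phi$ is a chain equivalence. It is \emph{simple} if, in addition, $t(\Phi)$ is trivial in $\Wh(\pi)$. We call $X$ a \emph{weak Poincar\'e complex} if $\Phi_F$ is a homology isomorphism for every flat bundle $F$ over a finite field. Every oriented Poincar\'e complex has this property. It implies $\chi(X)=0$, as $m$ is odd.

\begin{lemma}\label{weak}
Let $X$ be a weak Poincar\'e complex. Then $\Phi_F$ is a chain equivalence for every flat bundle over every commutative ring. Moreover, $\Phi\otimes\Z G$ is a chain equivalence if $G=H$ or if $G$ is a finite quotient of $\pi$.
\end{lemma}

\begin{proof}
As $\pi$ is finitely generated, we may assume that $\kk$ is a finitely generated ring. Then $\kk/\mathfrak m$ is finite for each maximal ideal $\mathfrak m$. The lowest non-zero homology module of the cone of $\Phi_F$, if there were one, would be finitely generated and would commute with change of rings. It would therefore survive modulo some $\mathfrak m$, contrary to the hypothesis. So the cone is acyclic, hence contractible. For the last assertion, use the tautological bundle of rank one over $\Z H$, and the regular representation of $G$ over $\Z$.
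\end{proof}

Thus $X$ is a weak Poincar\'e complex exactly when all its finite regular covers satisfy Poincar\'e duality with integer coefficients.

\subsection{The pairing}
For a weak Poincar\'e complex put
\[
D=\det\Phi_F\circ D_{C(F)}:\ \det H_*(X;F)\to\det H_*(X;F^*),
\]
and define $\langle a,b\rangle_{PR}\in\kk$ by
\[
\mu(a\otimes Db)=\langle a,b\rangle_{PR}\;\tau(X;F\oplus F^*).
\]
Over a field, \ref{lines}(b) and Lemma \ref{sign} show that $D$ is $D_{H_*(X;F)}$ followed by the Poincar\'e duality isomorphism. For PL-manifolds we therefore recover the scalar product of \cite[\S 4]{FT}. By \eqref{mult},
\begin{equation}\label{Dtau}
D\,\tau(F)=\langle\tau(F),\tau(F)\rangle_{PR}\;\tau(F^*).
\end{equation}

For $F$ over a field put $s\chi_F(X)=\sum_i\dim H_{2i}(X;F)$. For the trivial line bundle over $\Q$ this is the semi-characteristic $s\chi(X)$. The next lemma is the computation of \cite[\S 11]{FT}, which does not use a manifold structure.

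\begin{lemma}\label{orth}
Let $F$ be a flat bundle over a field, with a flat non-degenerate symmetric bilinear form. Then $\langle\tau(F),\tau(F)\rangle_{PR}$ equals $1$ if $m\equiv3\pmod 4$, and $(-1)^{s\chi_F(X)}$ if $m\equiv1\pmod4$.
\end{lemma}

\begin{proof}
Identify $F^*$ with $F$ and put $V=H_*(X;F)$. By \eqref{selfdual} the duality pairing on $V$ is symmetric. Choose bases of $V_q$ for $q<m/2$ and the dual bases of $V_{m-q}$. Then duality takes $[V']$ to $[V]$, so $D$ is multiplication by $(-1)^{s(V)}$.

Write $\alpha_q=\alpha_q(V)$, so that $\alpha_q\equiv\alpha_{m-1-q}\pmod 2$. The terms of $\sum\alpha_{q-1}\alpha_q$ cancel in pairs under $q\mapsto m-q$. The terms of $\sum_{q\text{ even}}\alpha_q$ cancel in pairs under $q\mapsto m-1-q$, except for $q=(m-1)/2$ when this number is even. Finally $\alpha_{(m-1)/2}=s\chi_F(X)$ by duality. Now apply \eqref{Dtau}.
\end{proof}

The Stiefel--Whitney classes of $X$ are defined by Wu's formula $w=Sq\,v$, where $\langle v_iy,[X]\rangle=\langle Sq^iy,[X]\rangle$ for $y\in H^{m-i}(X;\FF_2)$. If $m=2r+1$, then $v_i=0$ for $i>r$, and so $w_{m-1}(X)=v_r^2$.

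\begin{theorem}\label{positive}
Let $F$ be a flat real bundle of rank $n$ over a weak Poincar\'e complex $X$ of odd dimension $m$. For $m\equiv3\pmod4$ the form $\langle\ ,\ \rangle_{PR}$ is always positive definite. For $m\equiv1\pmod4$ it is positive definite exactly when
\[
\langle w_1(F)\,w_{m-1}(X),[X]\rangle\equiv n\cdot s\chi(X)\pmod 2 .
\]
\end{theorem}

We deduce this from the main theorem in \ref{proofpositive}.

\section{The characteristic class. Main theorem}

The class $c(\xi)$ of \cite{FT} is built from a triangulation. We replace it by a class built from the cap product.

\subsection{The characteristic class}
Let $X$ be a weak Poincar\'e complex and $\xi\in\Eul(X)$. Give $C$ a basis representing $\xi$, and give $C'$ the dual basis. Define $e=\pm1$ and $c(\xi)\in H$ by
\begin{equation}\label{defc}
\kappa\bigl(t(\Phi\otimes\Z H)\bigr)=e\cdot c(\xi)^{-1}.
\end{equation}
Reordering or reorienting the cells can affect only $e$. If the lift of a $q$-cell is multiplied by $g$, then so is the dual basis element of $C'_{m-q}$. Each of these two changes multiplies the torsion by $g^{-(-1)^q}$. Hence $c(\xi)$ depends only on $\xi$, and
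\[
c(h\xi)=h^2c(\xi)\qquad(h\in H).
\]

\begin{maintheorem}\label{main}
Let $X$ be a finite connected oriented Poincar\'e complex of odd dimension $m$, not necessarily simple, or more generally a weak Poincar\'e complex. Let $F$ be a flat bundle of rank $n$ on $X$ over any commutative ring. Then for every Euler structure $\xi$ and every homology orientation $\eta$,
\begin{equation}\label{mainformula}
\langle \tau(X,\eta,\xi;F),\tau(X,\eta,\xi;F)\rangle_{PR}=(-1)^z\det\nolimits_F(c(\xi)),
\end{equation}
where $z=0$ if $m\equiv3\pmod4$, and $z=n\cdot s\chi(X)$ if $m\equiv1\pmod4$.
\end{maintheorem}

Complex characters separate the elements of $H$, so \eqref{mainformula} determines $c(\xi)$. For a PL-manifold, $c(\xi)$ is therefore the class of \cite[\S 5.2]{FT}, and Theorem \ref{main} contains Theorems 6.2 and 6.4 of \cite{FT}.

To read off the sign of the scalar product we need $c(\xi)$ modulo 2. For triangulated manifolds this comes from the combinatorial formula for Stiefel--Whitney cycles. The following lemma replaces that formula.

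\begin{lemma}\label{modtwo}
For every $x\in H^1(X;\FF_2)$ we have $x(c(\xi))=\langle x\,w_{m-1}(X),[X]\rangle$.
\end{lemma}

Theorem \ref{main} and Lemma \ref{modtwo} are proved in Section 7.

\subsection{Proof of Theorem \ref{positive}}\label{proofpositive}
The sign of $\det_F(h)$ is $(-1)^{w_1(F)(h)}$. By \eqref{mainformula} and Lemma \ref{modtwo}, the form is positive exactly when $z+\langle w_1(F)w_{m-1}(X),[X]\rangle$ is even. This settles the case $m\equiv1\pmod4$. If $m=2r+1$ with $r$ odd, then $Sq^r=Sq^1Sq^{r-1}$. The image of $Sq^1$ vanishes on the integral class $[X]$, so $v_r=0$ and $w_{m-1}(X)=0$. \qed

\section{Determinants of invertible matrices over group rings}

This section is purely algebraic. Lemma \ref{finite} is the input for the main theorem. Theorems \ref{sym} and \ref{unit} are used in Sections 8 and 9.

\subsection{Three known facts}\label{facts}
For a finite group $G$, let $SK_1(\Z G)$ be the common kernel of the homomorphisms $\det_\chi$, where $\chi$ runs over the complex representations of $G$.
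\begin{itemize}
\item[(i)] The torsion subgroup of $K_1(\Z G)$ is $\{\pm1\}\times G^{\rm ab}\times SK_1(\Z G)$. This is Wall's theorem \cite{W}; see also \cite[Theorem 7.4]{O}.
\item[(ii)] Let $L$ be the completion of the maximal unramified extension of $\Q_p$, and $W$ its ring of integers. For every finite $G$ we have $SK_1(W[G])=1$, that is, the map $K_1(W[G])\to K_1(\overline L[G])$ is injective \cite{IV}.
\item[(iii)] A non-zero element $a$ of a finitely generated commutative ring survives in some finite quotient ring.
\end{itemize}
For (iii), choose a maximal ideal $\mathfrak m$ containing the annihilator of $a$. By Krull's intersection theorem $a\notin\mathfrak m^j$ for some $j$, and $\mathfrak m^j$ has finite index.

\begin{lemma}\label{finite}
Let $G$ be a finite group and let $u\in K_1(\Z G)$ be normalized, with $u\bar u=\pm1$. Then $\det_\rho(u)=1$ for every representation $\rho$ of $G$ over a finite commutative ring $\kk$.
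\end{lemma}

\begin{proof}
Let $\chi$ be an irreducible complex representation. We may take it unitary, so $|\det_\chi u|^2=\det_\chi(u\bar u)$, and $|\det_\chi u|=1$. The number $\det_\chi u$ is an algebraic integer, being a product of eigenvalues of the integer matrix obtained from the regular representation. Its Galois conjugates are numbers of the same form. By Kronecker's theorem it is a root of unity. Hence a power of $u$ lies in $SK_1(\Z G)$, and by (i) we have $u=\pm g\,u_0$ with $g\in G$ and $u_0\in SK_1(\Z G)$. The determinant of $u_0$ in $\Z[G^{\rm ab}]$ is $1$, so $\kappa(u_0)=1$. Since $u$ is normalized, $u=u_0$.

A finite commutative ring is a product of local rings, so we may assume that $\kk$ is a $\Z_p$-algebra for some prime $p$. By (ii), $u$ becomes trivial in $K_1(W[G])$. The representation $\rho$ extends to a homomorphism $W[G]\to M_n(\kk\otimes_{\Z_p}W)$. So $\det_\rho(u)$ has image $1$ in $\kk\otimes_{\Z_p}W$. As $W$ is faithfully flat over $\Z_p$, the ring $\kk$ embeds in $\kk\otimes_{\Z_p}W$.
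\end{proof}

\begin{theorem}\label{sym}
Let $\pi$ be a finitely generated group, $u\in K_1(\Z\pi)$ a normalized element, and $\rho$ a representation of $\pi$ over a commutative ring.
\begin{enumerate}
\item If $u\bar u=1$, then $\det_\rho(u)=1$.
\item In all cases $\det_{\rho^*}(u)=\det_\rho(u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The representation is defined over a finitely generated ring. By \ref{facts}(iii) it suffices to prove (1) over a finite ring. Then $G=\rho(\pi)$ is finite, and Lemma \ref{finite} applies to the image of $u$ in $K_1(\Z G)$. For (2), apply (1) to $u\bar u^{-1}$.
\end{proof}

By a \emph{real cyclotomic field} we mean a field $\Q(\zeta+\zeta^{-1})$, where $\zeta$ is a root of unity. Its \emph{units} are the units of its ring of integers.

\begin{theorem}\label{unit}
Let $\pi$ be finitely generated and let $u\in K_1(\Z\pi)$ be normalized. Then the function $\rho\mapsto\det_\rho(u)$ is locally constant on $\Hom(\pi,GL_n(\CC))$, and its values are units of real cyclotomic fields.
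\end{theorem}

\begin{proof}
In Steps 1--3 we assume that $\rho$ has algebraic entries. Then it is defined over $\mathcal O=\mathcal O_E[1/d]$ for some finite Galois extension $E$ of $\Q$ and some integer $d$. We replace $\pi$ by $\Gamma=\rho(\pi)$, which embeds in $GL_{n[E:\Q]}(\Q)$.

\emph{Step 1. There are $N\ge1$, finite cyclic subgroups $P_i\subset\Gamma$ and elements $u_i\in K_1(\Z P_i)$ such that}
\begin{equation}\label{cyclic}
u^N=\prod_iu_i\quad\text{in }K_1(\Q\Gamma).
\end{equation}
For $R=\Z$ or $\Q$, L\"uck's Chern character \cite{Lu} and the assembly map give a homomorphism, natural in $R$,
\[
\bigoplus_{(P)}\ \bigoplus_{p+q=1}H_p(Z_\Gamma P;\Q)\otimes_{\Q[N_\Gamma P/Z_\Gamma P]}\theta_P\bigl(K_q(RP)\otimes\Q\bigr)\longrightarrow K_1(R\Gamma)\otimes\Q .
\]
Here $(P)$ runs over the conjugacy classes of finite cyclic subgroups, $Z_\Gamma P$ and $N_\Gamma P$ are the centralizer and normalizer, and $\theta_P$ is an idempotent which kills the elements induced from proper subgroups of $P$. This homomorphism is bijective. Indeed, subgroups of general linear groups over $\Q$ satisfy the $K$-theoretic Farrell--Jones conjecture \cite{Ru}, and rationally the family of virtually cyclic subgroups may be replaced by that of finite subgroups \cite{Gr}.

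Take $R=\Z$. The summands with $q<0$ die in $K_1(\Q\Gamma)\otimes\Q$, since $K_q(\Q P)=0$. Those with $q=0$ and $P\ne1$ vanish, since $\widetilde K_0(\Z P)$ is finite. The remaining summands come from $H_1(\Gamma)$ and from the groups $K_1(\Z P)$. Thus \eqref{cyclic} holds up to a factor $g\in H_1(\Gamma)$.

Let $A$ be $H_1(\Gamma)$ modulo torsion, and take determinants in $\Q A$. The units of $\Z A$ are the elements of $\pm A$, so the normalized element $u$ has determinant $1$. Each $u_i$ has determinant $\pm1$. Hence $g$ has finite order, and we remove it by enlarging $N$.

\emph{Step 2. Adams operations.} The number $\det_\rho(u)$ is multiplicative in short exact sequences of representations, so it is defined for virtual representations. For $j\ge1$ let $\lambda_j\in\mathcal O^\times$ be its value on
\[
\psi^j\rho=\sum_{i=1}^j(-1)^{i-1}\,i\;\Lambda^i\rho\otimes S^{j-i}\rho .
\]
By Newton's identity, $\psi^j\rho$ has character $g\mapsto\operatorname{tr}\rho(g^j)$. Write the restriction of $\rho$ to $P_i$ as a sum of one-dimensional characters $\chi_{il}$. By \eqref{cyclic},
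\[
\lambda_j^N=\prod_{i,l}\det\nolimits_{\chi_{il}^j}(u_i).
\]
The right side is an algebraic unit and is periodic in $j$. So the $\lambda_j$ are units of $\mathcal O_E$, and they form a finite set.

\emph{Step 3. The number $\lambda_1=\det_\rho(u)$ lies in a real cyclotomic field.} Let $\mathfrak p$ be a maximal ideal of $\mathcal O$, of residue characteristic $p$. Modulo $\mathfrak p$ the representation $\rho$ has a finite image $G_{\mathfrak p}$ and a Brauer character $\beta$. The reduction of $\psi^j\rho$ has Brauer character $g\mapsto\beta(g^j)$, and this function determines its class in the Grothendieck group of $\overline{\FF}_p[G_{\mathfrak p}]$-modules. For $j=p$ the class is that of the Frobenius twist of $\rho$. For $j\equiv1$ or $-1$ modulo $|G_{\mathfrak p}|$ it is that of $\rho$ or $\rho^*$. Since $u$ has integer coefficients, and by Theorem \ref{sym}(2), we get modulo $\mathfrak p$
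\begin{equation}\label{cong}
\lambda_p\equiv\lambda_1^p,\qquad\text{and}\qquad \lambda_j\equiv\lambda_1\ \text{ if }\ j\equiv\pm1\ \ (\mathrm{mod}\ |G_{\mathfrak p}|).
\end{equation}

Choose a maximal ideal $\mathfrak q$ such that reduction modulo $\mathfrak q$ is injective on the finite set $\{\lambda_j\}$, and put $M=|G_{\mathfrak q}|$. Then $\lambda_j=\lambda_1$ whenever $j\equiv\pm1\pmod M$. Let $\zeta=e^{2\pi i/M}$, and let $\gamma\in\operatorname{Gal}(E(\zeta)/\Q)$ satisfy $\gamma(\zeta)=\zeta^{\pm1}$. By Chebotarev's theorem, infinitely many unramified primes $\mathfrak P$ of $E(\zeta)$, prime to $dM$, have Frobenius element $\gamma$. Their residue characteristics satisfy $p\equiv\pm1\pmod M$. By \eqref{cong},
\[
\gamma(\lambda_1)\equiv\lambda_1^p\equiv\lambda_p=\lambda_1\pmod{\mathfrak P}.
\]
Hence $\gamma(\lambda_1)=\lambda_1$ for all such $\gamma$, so $\lambda_1\in\Q(\zeta+\zeta^{-1})$.

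\emph{Step 4. Arbitrary $\rho$.} The function $\det_\rho(u)$ is regular on $\Hom(\pi,GL_n(\CC))$ and defined over $\Q$. The irreducible components of this variety are defined over $\overline\Q$. If the function were non-constant on a component, its values at the algebraic points of that component would include all but finitely many algebraic numbers. But these values are units. So the function is constant on each component, and each component contains an algebraic point.
\end{proof}

\section{Proof of Theorem \ref{main} and Lemma \ref{modtwo}}

Fix bases of $C$ and $C'$ as in \eqref{defc}.

\subsection{Proof of Theorem \ref{main}}
We first show that
\begin{equation}\label{key}
\det t(\Phi_F)=e^n\det\nolimits_F(c(\xi)).
\end{equation}
The bundle $F$ is defined over a finitely generated subring of $\kk$. By Lemma \ref{weak} both sides are defined over this subring, and they commute with change of rings. By \ref{facts}(iii) we may therefore assume that $\kk$ is finite.

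Then $G=\rho(\pi)$ is finite, and by Lemma \ref{weak} we have the torsion $t_G=t(\Phi\otimes\Z G)\in K_1(\Z G)$. It has the same image in $K_1(\Z[G^{\rm ab}])$ as $t(\Phi\otimes\Z H)$. Hence, by \eqref{defc},
\[
t_G=e\,g^{-1}u,
\]
where $u$ is normalized and $g\in G$ represents the image of $c(\xi)$ in $G^{\rm ab}$. By \eqref{selfdual} and \eqref{dualtorsion} we have $t_G\bar t_G=\pm1$, and so $u\bar u=\pm1$. Lemma \ref{finite} gives $\det_{\rho^*}(u)=1$. Therefore
\[
\det t(\Phi_F)=\det\nolimits_{\rho^*}(t_G)=e^n\det\rho^*(g^{-1})=e^n\det\nolimits_F(c(\xi)),
\]
which proves \eqref{key}.

Now let $\kk$ be arbitrary. The signs in $D_{C(F)}$ and in \eqref{detphi} depend only on $n$ and on the numbers of cells of $X$. So \eqref{Dtau} and \eqref{key} give
\[
\langle\tau(F),\tau(F)\rangle_{PR}=\varepsilon_n\det\nolimits_F(c(\xi)),
\]
with one sign $\varepsilon_n$ for all rings and all bundles of rank $n$. To find it, take the trivial bundle of rank $n$ over $\Q$. Lemma \ref{orth} gives $\varepsilon_n=(-1)^z$. \qed

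\subsection{Proof of Lemma \ref{modtwo}}
Write $m=2r+1$, $H^p=H^p(X;\FF_2)$ and $\int y=\langle y,[X]\rangle$. Let $\kk=\FF_2[\epsilon]/(\epsilon^2)$, and let $F=F^*$ be the bundle of rank one with monodromy $g\mapsto1+\epsilon\,x(g)$. The corresponding map $\Z H\to\kk$ kills $I^2$, so by \eqref{defc}
\begin{equation}\label{epsone}
\det t(\Phi_F)=1+\epsilon\,x(c(\xi)).
\end{equation}

As $\kk$ is local, the cochain complex of $X$ with coefficients in $F$ is homotopy equivalent to a finite free complex $K$ whose differential $\delta$ vanishes modulo $\epsilon$. Then $K^p/\epsilon K^p=H^p$. If $\tilde y\in K^p$ denotes a lift of $y\in H^p$, then $\delta\tilde y=\epsilon\,\widetilde{xy}$, because the connecting map of $0\to\FF_2\to F\to\FF_2\to0$ is multiplication by $x$.

Pull back Steenrod's products $\cup_i$ from singular cochains to $K$, and evaluate them on a cycle representing $[X]$. This gives $\kk$-bilinear forms $B_i:K^p\times K^{m+i-p}\to\kk$ with
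\begin{equation}\label{cupi}
B_i(a,a')+B_i(a',a)=B_{i+1}(\delta a,a')+B_{i+1}(a,\delta a').
\end{equation}
Let $b:H^p\times H^{m+1-p}\to\FF_2$ be the reduction of $B_1$. It is symmetric by \eqref{cupi}. For $y\in H^{r+1}$ we have $b(y,y)=\int Sq^ry=\int v_ry$.

The form $B_0$ corresponds, up to homotopy, to the chain map $j'\Phi_Fj$, where $j:K\to C(F)'$ is the equivalence. By \eqref{dualtorsion} the torsions of $j$ and $j'$ cancel. This chain map is an isomorphism, since modulo $\epsilon$ it is Poincar\'e duality. Every unit of $\kk$ is its own inverse. So $\det t(\Phi_F)$ is the product of the determinants of the pairings $B_0:K^p\times K^{m-p}\to\kk$, for $0\le p\le m$.

For $p\le r$ choose dual bases $(e^p_i)$ of $H^p$ and $(f^p_i)$ of $H^{m-p}$, and lift them to $K$. The matrices of these pairings then have the form $1+\epsilon Q$, with determinant $1+\epsilon\operatorname{tr}Q$. Hence
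\[
\det t(\Phi_F)=1+\sum_{p\le r}\sum_i\bigl(B_0(\tilde e^p_i,\tilde f^p_i)+B_0(\tilde f^p_i,\tilde e^p_i)\bigr).
\]
By \eqref{epsone} and \eqref{cupi},
\[
x(c(\xi))=\sum_{p\le r}\sum_i\bigl(b(xe^p_i,f^p_i)+b(e^p_i,xf^p_i)\bigr).
\]
Expanding in the dual bases shows that $\sum_ie^p_i\otimes xf^p_i=\sum_lxe^{p-1}_l\otimes f^{p-1}_l$, both sides being zero for $p=0$. So the sum telescopes. Writing $e_i$, $f_i$ for the bases with $p=r$, we obtain
\[
x(c(\xi))=\sum_ib(xe_i,f_i)=\sum_{i,l}\Bigl(\int xe_ie_l\Bigr)\,b(f_l,f_i).
\]
Both factors are symmetric in $i$ and $l$, so only the diagonal terms remain. Since $v_r=\sum_i(\int v_rf_i)\,e_i$ and squaring is additive,
\[
x(c(\xi))=\sum_i\Bigl(\int xe_i^2\Bigr)\Bigl(\int v_rf_i\Bigr)=\int xv_r^2=\int x\,w_{m-1}(X).
\]
This proves the lemma. \qed

\section{Homotopy invariance}

Euler structures and their torsions are invariants of the simple homotopy type. In this section we describe what an arbitrary homotopy equivalence does to them.

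\begin{theorem}\label{homotopy}
Let $f:X\to Y$ be a homotopy equivalence of weak Poincar\'e complexes of odd dimension with $f_*[X]=[Y]$. Use $f$ to identify their homology groups, homology orientations and flat bundles.
\begin{enumerate}
\item There is an $H$-equivariant bijection $f_*:\Eul(X)\to\Eul(Y)$, functorial in the homotopy class of $f$, with $c(f_*\xi)=c(\xi)$.
\item For every flat bundle $F$ over a field $\kk$ there is $\lambda(F)\in\kk^\times$ such that
\begin{align}
f_*\tau(X,\eta,\xi;F)&=\lambda(F)\,\tau(Y,\eta,f_*\xi;F),\label{htau}\\
\langle f_*a,f_*b\rangle_{PR}&=\lambda(F)^2\,\langle a,b\rangle_{PR}\label{hPR}
\end{align}
for all $\eta$, $\xi$ and all $a,b\in\det H_*(X;F)$.
\item For $\kk=\CC$, the number $\lambda(F)$ is a unit of a real cyclotomic field. It is locally constant in $F$, and equals $1$ if $F$ can be deformed to a trivial flat bundle. In particular, $f_*$ preserves the argument of $\langle a,b\rangle_{PR}$.
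\end{enumerate}
\end{theorem}

\begin{proof}
Make $f$ cellular. Euler structures $\xi$ on $X$ and $\xi'$ on $Y$ determine $t(f)\in K_1(\Z\pi)$ up to sign. Replacing them by $h\xi$ and $h'\xi'$ multiplies $t(f)$ by $h/h'$. So there is a unique $\xi'=f_*\xi$ for which $t(f)=\pm u$ with $u$ normalized. This $u$ represents the Whitehead torsion of $f$ and does not depend on $\xi$. The map $f_*$ is equivariant, and it is functorial by \ref{torsion}.

Put $\lambda(F)=\det_F(u)$. By Lemma \ref{sign}, \eqref{htau} holds up to a sign which depends on $F$ only through its rank $n$. For trivial real bundles $\lambda(F)=1$. If $n=1$, both torsions are then positive with respect to $\eta$, so the sign is $+$. By \eqref{mult} it is $+$ for all $n$.

The isomorphisms induced by $f$ in homology commute with $\mu$ and $D$. By \eqref{htau} for $F\oplus F^*$, the scalar product is multiplied by $\lambda(F)\lambda(F^*)$. This equals $\lambda(F)^2$ by Theorem \ref{sym}(2), which proves \eqref{hPR}.

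Formulas \eqref{htau}, \eqref{hPR} and \eqref{mainformula} give $\det_F(c(f_*\xi))=\det_F(c(\xi))$ for all $F$. Hence $c(f_*\xi)=c(\xi)$. Part (3) follows from Theorem \ref{unit}.
\end{proof}

\subsection{Remarks}
1. The factor $\lambda(F)^2$ is not always $1$, as the lens spaces $L(7,1)$ and $L(7,2)$ show.

2. For smooth manifolds and real $F$, the norm of the cohomological scalar product is the Ray--Singer norm, see \cite{Fa} and \cite[(10-4)]{FT}. So the Ray--Singer norms of two homotopy equivalent closed oriented manifolds of odd dimension differ by an algebraic unit which is locally constant in $F$.

\section{Poincar\'e pairs, non-orientable complexes, and examples}

In this last section we allow a boundary and an orientation character, and we show that the remaining hypotheses of the main theorem are needed.

\subsection{The duality operator of a pair}
Let $(X,Y)$ be a finite Poincar\'e pair of odd dimension $m$, with $X$ connected and $\chi(X)=0$. Let $w:\pi\to\{\pm1\}$ be its orientation character. Give $\Z\pi$ the involution $\bar g=w(g)g^{-1}$, and put $F^\vee=F^*\otimes w$. Cap product is a chain equivalence $\Phi$ from $C'$ to the relative cellular complex. As in Section 4 it gives
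\[
D:\det H_*(X;F)\to\det H_*(X,Y;F^\vee).
\]
Euler structures on $(X,Y)$ and their torsions are defined by lifting the cells of $X\setminus Y$. We fix orientations and an order of the cells, and omit homology orientations.

For $\xi\in\Eul(X)$ there is a unique $\xi^*\in\Eul(X,Y)$ such that, in the bases given by $\xi$ and $\xi^*$, we have $t(\Phi)=\pm u$ with $u$ normalized. If $Y=\emptyset$ and $w=1$, then $\xi^*=c(\xi)^{-1}\xi$, as in \cite[(5-4)]{FT}. By \eqref{detphi},
\begin{equation}\label{defect}
D\,\tau(X,\xi;F)=\pm\,\nu(F)\,\tau(X,Y,\xi^*;F^\vee),\qquad \nu(F)=\det\nolimits_{F^\vee}(u),
\end{equation}
where the sign depends on $F$ only through its rank. For compact PL-manifolds $u=1$.

\begin{theorem}\label{pairs}
\begin{enumerate}
\item If $(X,Y)$ is oriented and the Poincar\'e complex $Y$ is simple, for example a closed PL-manifold, then $\nu(F)=1$ for every flat bundle over every commutative ring.
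\item For any $(X,Y)$, orientable or not, $\nu(F)$ is a locally constant function of the flat complex bundle $F$, and its values are units of real cyclotomic fields.
\end{enumerate}
\end{theorem}

\begin{proof}
For odd $m$, the class of $u\bar u$ in $\Wh(\pi)$ is, up to inversion, the image of the duality torsion of $Y$ \cite[Theorem 10.4(i)]{FLS}. In case (1) this class is trivial. Since $w=1$, the element $u\bar u$ is also normalized, so $u\bar u=1$. Now apply Theorem \ref{sym}(1). Part (2) follows from Theorem \ref{unit}.
\end{proof}

\subsection{Two counterexamples}
Let $M$ be a closed PL-manifold of odd dimension and $U\in\Z\pi$. Form $M_U$ by attaching a 3-cell to $M\vee S^2$ along $U$ times the class of $S^2$. This adds to $C$ the direct summand $U:\Z\pi\to\Z\pi$ in degrees $3$ and $2$. Suppose that $U$ is invertible in complex bundles $F$ and $F^\vee$. Then the homology groups and $D$ do not change, and $\tau(F)$ is multiplied by $\pm\det_F(U)^{-1}$. So the ratio $D\tau(F)/\tau(F^\vee)$ is multiplied by
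\begin{equation}\label{factor}
\pm\det\nolimits_{F^\vee}(U)/\det\nolimits_F(U).
\end{equation}
In both examples $\pi$ is finite, so this ratio is a root of unity for $M$. A formula of the form \eqref{FT} for $M_U$ would force \eqref{factor} to be a root of unity. Let $a$ generate $\Z/5$ and put $\zeta=e^{2\pi i/5}$.

\emph{Orientability is needed.} Let $M=L(5,1)\times\R P^2$, and let $s$ generate $\pi_1(\R P^2)$. The element $a+a^{-1}-1$ is a unit, with inverse $a^2+a^{-2}-1$. Its cube $v$ is congruent to $1$ modulo $2$. Hence
\[
U=\tfrac12(1+v)+\tfrac12(1-v)s
\]
is a unit of $\Z\pi$, and $M_U$ is a Poincar\'e complex homotopy equivalent to $M$. For the line bundle $a\mapsto\zeta$, $s\mapsto1$, the factor \eqref{factor} is $\pm(\zeta+\zeta^{-1}-1)^3$. Thus $|\nu(F)|\ne1$.

\emph{Duality in all characteristics is needed.} Let $M=L(5,1)$ and $U=2-a$. This element has augmentation $1$ and divides $2^5-1=31$. So $M_U$ satisfies Poincar\'e duality with constant integer coefficients, and for all flat bundles over fields of characteristic other than $31$. For $a\mapsto\zeta$ the factor \eqref{factor} is $\pm(2-\zeta^{-1})/(2-\zeta)$. It is not a root of unity, since its numerator and denominator generate different prime ideals over $31$. So \eqref{FT} fails for $M_U$, even over $\CC$.

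\subsection{Complexes with no simple model}
Theorem \ref{main} cannot be reduced to the simple case by changing the cell structure. We recall a standard construction showing this, which is not used elsewhere in the paper; compare \cite{NNP}.

Let $G=\Z/29$ and $\pi=G\times\Z$, and let $m\ge7$ be odd. The group $\widetilde K_0(\Z G)\cong(\Z/2)^3$ has non-zero Tate cohomology, and $L^h_{m-2}(\Z G)=0$ by \cite{Bak}. By the Rothenberg sequence, $L^h_{m-1}(\Z G)\to L^p_{m-1}(\Z G)$ is not onto. By the splitting theorems of \cite{Sh}, \cite{Ra}, neither is $L^s_m(\Z\pi)\to L^h_m(\Z\pi)$.

Take a compact oriented $m$-manifold $N$ with $\pi_1(\partial N)=\pi_1(N)=\pi$. Wall realization of an element outside the image gives a normal bordism $V$ from the identity of $\partial N$ to a homotopy equivalence $f:P\to\partial N$. The torsion of $f$ has non-zero class in $\widehat H^m(\Z/2;\Wh(\pi))$. Glue $N\cup V$ to a second copy of $N$ along $f$. The result is a finite oriented Poincar\'e complex $X$. By the gluing and homotopy formulas of \cite[\S 10]{FLS}, its duality torsion has the same Tate class, and this class is a homotopy invariant. Hence $X$ is not homotopy equivalent to any simple Poincar\'e complex. For this $X$ the identity \eqref{key} holds in every representation, although $t(\Phi)\ne\pm c(\xi)^{-1}$ in $K_1(\Z\pi)$.

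\end{document}
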